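# A short proof of the speciality theorem for curves in $\mathbf P^5$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Gennaro and Franco bounded the speciality index of an integral curve in $\mathbf P^5$ lying on no surface, threefold or fourfold of small degree, and showed that the extremal curves are complete intersections. Their proof rests on the theory of curves of maximal genus under flag conditions. We give a direct proof, covering the same numerical ranges, in which that theory is replaced by an elementary inequality for the variance of a splitting type.

&nbsp;

The *speciality index* $e(C)$ of an integral complex curve $C\subset\mathbf P^r$ is the largest integer $e$ for which $\omega_C(-e)$ has a nonzero section, $\omega_C$ being the dualizing sheaf. For space curves it is controlled by a theorem of Gruson and Peskine [GP].

**Theorem A.** *If an integral curve $C\subset\mathbf P^3$ of degree $d$ lies on no surface of degree $<s$, then $e(C)\le \frac ds+s-4$, with equality exactly for complete intersections of type $(s,\frac ds)$.*

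Our purpose is to give a new proof of the following analogue, due to Di Gennaro and Franco [DF].

**Theorem B.** *Let $d\gg s\gg t\gg u\ge1$. If an integral curve $C\subset\mathbf P^5$ of degree $d$ lies on no surface of degree $<s$, no threefold of degree $<t$ and no fourfold of degree $<u$, then*
$$e(C)\le \frac ds+\frac st+\frac tu+u-6,$$
*with equality exactly when $C$ is a complete intersection of type $(u,\frac tu,\frac st,\frac ds)$.*

We prove it whenever
$$u\ge 1,\qquad t>14(u+1)^3,\qquad s>\tfrac23t^4,\qquad d>\tfrac23s^4. \tag{1}$$
Remark (i) below recovers both explicit ranges given in [DF].

The proof in [DF] draws on four other papers. It takes a flag of varieties through $C$ from [CCD2], and an adjunction estimate from [D]. It then needs the sharp genus bound in $\mathbf P^4$ with the description of its extremal curves [CCD], and an analysis of the constant term of that bound [CD]. Later work treats related bounds ([DF2], [D2], [DRS]), but we know of no other proof of Theorem B.

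We keep the plan of passing from $C$ to the sectional genus of a surface through it, but we use none of these results, nor liaison. The flag comes from a count of sections (Lemma 1). The error in the adjunction estimate is then expressed as a difference of two variances (Lemma 3), of which we need little more than the sign. To find the sign we place the relevant numbers in a rectangle so that neighbours differ by at most $1$ (Lemmas 4 and 5). Ideas borrowed from elsewhere are credited in Remark (ii).

Besides textbook facts, the proof under (1) uses two classical results on an integral curve $Y$ of degree $s$.

* *Uniform position* ([ACGH], III.1). Given a linear system on $Y$, any two subsets of the same size of a general hyperplane section impose the same number of conditions on it.
* *Regularity* ([GLP]). One has $H^1(\mathcal I_Y(i))=0$ for $i\ge s$.

&nbsp;

We fix some notation. Successive general hyperplane sections of $X$ are written $X',X'',\dots$. The Hilbert function of $X$ is $h_X$, and $\pi_X$ is the arithmetic genus of its general curve section. For an integral curve $C$ of degree $d$, comparing Euler characteristics in $\mathcal O_C(e(C))\hookrightarrow\omega_C$ gives
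$$d\cdot e(C)\le 2p_a(C)-2. \tag{2}$$

Let $Y$ be an integral curve of degree $s$. Let $\kappa_i$ be the dimension of the cokernel of $H^0(\mathcal I_Y(i))\to H^0(\mathcal I_{Y'}(i))$, which is also the kernel of $H^1(\mathcal I_Y(i-1))\to H^1(\mathcal I_Y(i))$. Put $\varepsilon(Y)=\sum\kappa_i$, so that $h^1(\mathcal I_Y(i))\le\varepsilon(Y)$ for all $i$. Summing the identities $h_Y(i)-h_Y(i-1)=h_{Y'}(i)+\kappa_i$, and using $h_{Y'}(i)\ge\min\{s,i+1\}$, we get
$$p_a(Y)+\varepsilon(Y)=\sum_{i\ge1}\bigl(s-h_{Y'}(i)\bigr)\le \frac{s^2}2. \tag{3}$$
Complete intersections have $\varepsilon=0$. Conversely, if $\varepsilon(Y)=0$ and $Y'$ is a complete intersection, then the equations of $Y'$ lift, and $Y$ is a complete intersection of the same type.

Let $p:Y\to\mathbf P^1$ be a general linear projection. For a nonzero ideal sheaf $L\subset\mathcal O_Y$ write
$$p_*L=\bigoplus_{j=1}^s\mathcal O_{\mathbf P^1}(-b_j),\qquad 0\le b_1\le\dots\le b_s .$$
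We call $b=(b_j)$ the *splitting type* of $L$. With $\bar b$ its mean, put
$$Q(L)=Q(b)=\sum_j(b_j-\bar b)^2=\frac1s\sum_{i<j}(b_j-b_i)^2 .$$

&nbsp;

We first deduce Theorem B from four lemmas, which are stated when needed and proved afterwards. A complete intersection of the given type attains the bound, by adjunction. So it suffices to assume
$$e:=e(C)\ge\frac ds+\frac st+\frac tu+u-6 \tag{4}$$
and to show that $C$ is such a complete intersection.

**Lemma 1.** *Let $X\subset\mathbf P^5$ be an integral variety of dimension $n\in\{1,2,3\}$ and degree $d$, and let $s$ be a positive integer. Suppose that $d>\max\{\frac23s^4,\,12(s+1)^2\}$ if $n=1$, and that $d>14(s+1)^3$ otherwise. If $2\pi_X\ge d(\frac ds-3)$, then $X$ lies on an integral variety of dimension $n+1$ and degree $\le s$.*

**Lemma 2.** *Let $C$ be an integral curve of degree $d$ on an integral surface $S$ of degree $s$, with $e=e(C)\ge s$. Then*
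$$s(e+1)-d\le2\pi_S-2 .$$
*If equality holds, the ideal sheaf of $C'$ in $S'$ is isomorphic to $\omega_{S'}(-e-1)$.*

Condition (1) implies the degree hypothesis of Lemma 1 in each of its three applications below. By (2), (4) and Lemma 1, $C$ lies on an integral surface $S$ of degree $\le s$, hence exactly $s$. Lemma 2 gives
$$2\pi_S-2\ge s\Bigl(\frac st+\frac tu+u-5\Bigr). \tag{5}$$
By Lemma 1 again, $S$ lies on an integral threefold $T$, necessarily of degree $t$. Define $\delta$ by
$$2\pi_T-2=t\Bigl(\frac tu+u-4\Bigr)-\delta .$$

**Lemma 3.** *Let $C$ be an integral curve of degree $d$ on an integral surface $S$ of degree $s$, and let $L$ be the ideal sheaf of $C'$ in $S'$. Then*
$$2p_a(C)-2+2\varepsilon(C)\le\frac ds\,(d+2\pi_S-2-s)+Q(L)-Q(\mathcal O_{S'})+2s\,\varepsilon(S').$$

**Lemma 4.** *Let $Y\subset\mathbf P^3$ be an integral curve of degree $t$, and let $L\subset\mathcal O_Y$ be the ideal sheaf of a nonempty finite subscheme $\Gamma$.*

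*(a) One has $Q(L)\le(t^3-t)/12$.*

*(b) If $Y$ is a plane curve, then either $\Gamma$ is cut on $Y$ by one form, or $Q(L)\le Q(\mathcal O_Y)-\frac12$.*

*(c) If $Y$ is a complete intersection of type $(u,v)$ with $v\ge2u^2$, then either $\Gamma$ is cut on $Y$ by one form, or $Q(L)<Q(\mathcal O_Y)$.*

When $\Gamma$ is cut by one form, $L$ is a twist of $\mathcal O_Y$, and so $Q(L)=Q(\mathcal O_Y)$.

Let $L$ be the ideal sheaf of $S''$ in the space curve $T''$. Lemma 3 for $S'\subset T'$, together with (5), gives
$$\frac st\,\delta+2\varepsilon(S')\le Q(L)-Q(\mathcal O_{T''})+2t\,\varepsilon(T''). \tag{6}$$
By Lemma 4(a) and (3), the right side is at most $\frac{13}{12}t^3$. As $\frac st>\frac23t^3$, we find $\delta<2$. Hence $2\pi_T\ge t(\frac tu-3)$, and by Lemma 1 $T$ lies on an integral fourfold $U$, necessarily of degree $u$.

We may take our hyperplanes general for $U$ as well. Let $M$ be the ideal sheaf of $T'''$ in the plane curve $U'''$. Since $2\pi_U-2=u(u-3)$ and $\varepsilon(U''')=0$, Lemma 3 for $T''\subset U''$ reads
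$$2\varepsilon(T'')+\bigl[Q(\mathcal O_{U'''})-Q(M)\bigr]\le\delta. \tag{7}$$
The bracket is nonnegative by Lemma 4(b), so $\delta<2$ forces $\varepsilon(T'')=0$. The right side of (6) is therefore at most $t^3/12$, whence $\delta<\frac18$. By (7) and Lemma 4(b), $T'''$ is cut on $U'''$ by one form. Thus $T''$ is a complete intersection of type $(u,\frac tu)$, and $\delta=0$.

Now (6) says that $2\varepsilon(S')\le Q(L)-Q(\mathcal O_{T''})$. Since $\frac tu\ge2u^2$, Lemma 4(c) shows that $S''$ is cut on $T''$ by one form and that $\varepsilon(S')=0$. So $S'$ is a complete intersection of type $(u,\frac tu,\frac st)$, and $\omega_{S'}=\mathcal O_{S'}(\frac st+\frac tu+u-5)$.

It follows that equality holds both in Lemma 2 and in (4). The ideal sheaf of $C'$ in $S'$ is then isomorphic to $\mathcal O_{S'}(-\frac ds)$, so $C'$ is a complete intersection of type $(u,\frac tu,\frac st,\frac ds)$. Its Hilbert function depends only on this type. Comparing (3) for $C$ with (3) for a smooth complete intersection curve of the same type, we get
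$$p_a(C)+\varepsilon(C)=\frac{de}2+1 .$$
By (2), $\varepsilon(C)=0$, and $C$ is a complete intersection of the required type. This proves Theorem B, granted the lemmas. $\square$

&nbsp;

*Proof of Lemma 1.* Put $\pi=\pi_X$ and $\lambda=s+\frac14$. Since $d>12(s+1)^2$, we have $\pi>0$ and $d^2/(2\pi)\le sd/(d-3s)<\lambda$.

Let $Y$ be a general curve section of $X$. For $i\ge0$ let $w(i)+1$ be the rank of $H^0(\mathcal O_Y(i))\to H^0(\mathcal O_{Y'}(i))$, and put
$$\Sigma(k)=\sum_{i=0}^kw(i)=h^0(\mathcal O_Y(k))-k-1 .$$
By uniform position, any $w(i)+1$ points of $Y'$ impose independent conditions on $H^0(\mathcal O_Y(i))$. Multiplying sections gives Castelnuovo's inequality
$$w(i+j)\ge\min\{d-1,\ w(i)+w(j)\}.$$
In particular $w$ is nondecreasing. Let $N$ be the last index with $w(N)<d-1$. For $k\ge N$, Riemann–Roch gives
$$\Sigma(k)=k(d-1)-\pi\le\frac{k^2d^2}{4\pi}\le\lambda\binom{k+1}2 .$$
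For $2\le k\le N$ we have
$$2\Sigma(k)=\sum_{i=0}^k\bigl(w(i)+w(k-i)\bigr)\le(k+1)w(k)=(k+1)\bigl(\Sigma(k)-\Sigma(k-1)\bigr),$$
that is, $\Sigma(k-1)/\binom k2\le\Sigma(k)/\binom{k+1}2$. Hence $\Sigma(k)\le\lambda\binom{k+1}2$ for all $k\ge0$. Using $h^0(\mathcal O_X(k))\le\sum_{i=0}^k h^0(\mathcal O_{X'}(i))$ to climb from $Y$ to $X$, we obtain
$$h_X(k)\le\binom{k+n}n+\lambda\binom{k+n}{n+1}=\Bigl(1+\frac{\lambda k}{n+1}\Bigr)\binom{k+n}n. \tag{8}$$

Let $X_1\subset\mathbf P^{n+2}$ be a general projection of $X$. It has degree $d$, and $h_{X_1}\le h_X$. Let $G$ be a hypersurface of least degree $\sigma$ through $X_1$; it is integral. For $k=(n+2)s$, the number $\binom{k+n+2}{n+2}=(s+1)\binom{k+n+1}{n+1}$ exceeds the bound (8). So $\sigma\le(n+2)s$.

We claim that $\sigma\le s$. Suppose not, and let $k$ be the largest integer with $k\sigma<d$. By Bézout's theorem $h_{X_1}(k)=h_G(k)$. The Hilbert function $f$ of $\mathbf P^{n+1}$ is convex on $\mathbf Z$, so
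$$h_G(k)\ge\sum_{j=0}^sf(k-j)\ge\sum_{j=0}^s\Bigl[f(k)-j\binom{k+n}n\Bigr]=\Bigl(1-\binom s2+\frac{(s+1)k}{n+1}\Bigr)\binom{k+n}n .$$
Comparison with (8) gives $k\le\frac23(n+1)s(s-1)$, and therefore
$$d\le(k+1)\sigma\le(n+2)\,s\,\bigl(1+\tfrac23(n+1)s(s-1)\bigr).$$
For $n=2,3$ this is at most $14s^3$. For $n=1$ it equals $4s^3-4s^2+3s$, which is at most $12(s+1)^2$ if $s\le5$, and at most $\frac23s^4$ if $s\ge6$. This contradiction proves the claim.

Suppose now that the lemma fails for $X$, and let $Z\supsetneq X$ be any integral subvariety of $\mathbf P^5$. A general projection maps $Z$ dominantly to $\mathbf P^{n+2}$ or to a hypersurface of degree $>s$. So the cone over $G$ is a hypersurface of degree $\le s$ containing $X$ but not $Z$. Starting from $Z=\mathbf P^5$, cut $5-n$ times by such hypersurfaces, each time keeping a component through $X$. Bézout's theorem gives $d\le s^{5-n}$, which is absurd if $n\ge2$ or $s=1$.

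If $n=1$ and $s\ge2$, the first cut can be made in degree $k=\lfloor2s/3\rfloor$. Indeed, the inequality $\binom{k+5}5>(k+1)(1+\frac{\lambda k}2)$ amounts to $k^3+14k^2+71k+154>60\lambda$, and this holds because $60\lambda\le90k+75$. Thus $d\le\frac23s^4$, again a contradiction. $\square$

&nbsp;

*Proof of Lemma 2.* Put $Y=S'$, and let $L$ be the ideal sheaf of $C'$ in $Y$. Since $H^1(\mathcal O_C(e))\ne0$ and $H^1(\mathcal O_C(e+1))=0$, the points of $C'$ impose dependent conditions on forms of degree $e+1$. By regularity $H^1(\mathcal I_Y(e+1))=0$, so the sequence
$$0\to\mathcal I_Y\to\mathcal I_{C'}\to L\to0$$
gives $H^1(L(e+1))\ne0$. Duality provides a nonzero map $L(e+1)\to\omega_Y$. Both sheaves are torsion free of rank one, so the map is injective with cokernel of finite length. This length is
$$\chi(\omega_Y)-\chi(L(e+1))=2\pi_S-2-s(e+1)+d,$$
and both assertions follow. $\square$

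&nbsp;

*Proof of Lemma 3.* Put $Y=S'$, and let $a$ and $b$ be the splitting types of $\mathcal O_Y$ and $L$. The cokernel of $H^0(\mathcal O_Y(i))\to H^0(\mathcal O_{C'}(i))$ has dimension $h^1(L(i))-h^1(\mathcal O_Y(i))$. The forms of degree $i$ span a subspace of codimension $h^1(\mathcal I_Y(i))$ in $H^0(\mathcal O_Y(i))$. Hence
$$d-h_{C'}(i)\le h^1(L(i))-h^1(\mathcal O_Y(i))+h^1(\mathcal I_Y(i)).$$
The last term is at most $\varepsilon(Y)$, and it vanishes for $i\ge s$. Summing over $i\ge0$ and using (3), we get
$$d-1+p_a(C)+\varepsilon(C)\le\sum_j\binom{b_j}2-\sum_j\binom{a_j}2+s\,\varepsilon(Y).$$
Euler characteristics give $s\bar a=s+\pi_S-1$ and $s\bar b=s\bar a+d$. So twice the difference of the two sums equals
$$Q(b)-Q(a)+s(\bar b-\bar a)(\bar b+\bar a-1)=Q(b)-Q(a)+\frac ds\,(d+2\pi_S-2+s).$$
Substituting gives the lemma. $\square$

&nbsp;

For Lemma 4 we need a fact from linear algebra. A product of subspaces means the span of the products of their elements.

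**Lemma 5.** *Let $F/K$ be a field extension of degree $t$, let $y,z\in F$, and suppose that $V=K+Ky+Kz$ satisfies $V^\rho=F$ for some $\rho\ge1$. Let $A,B$ be $K$-subspaces of $F$ with $VA\subset B$, and put $h=\dim B/A$. If $\dim A>\binom h2$ and $\operatorname{codim}B>\binom h2$, then $t\le h(h+\rho)$.*

*Proof.* For any pair $(A,B)$ with $VA\subset B$, call $\dim B/A$ its *width*. Call the pair *central* if it satisfies the two inequalities in the hypothesis. We may assume that $h$ is the least width of a central pair. Then $h\ge1$, because a nonzero subspace stable under $V$ equals $F$.

Let $(A,B)$ be any central pair of width $h$. Put $A^-=\{f:Vf\subset A\}$, and let $h^-$ and $h^+$ be the widths of $(A^-,A)$ and $(B,VB)$. Consider the complex
$$A/A^-\xrightarrow{\ f\mapsto(zf,\,-yf)\ }(B/A)^{\oplus2}\xrightarrow{\ (f,g)\mapsto yf+zg\ }VB/B .$$
The first map is injective and the second is surjective, so $h^-+h^+\le2h$. If $h^-<h$, then $\dim A^->\binom h2-(h-1)=\binom{h-1}2$, and $(A^-,A)$ is a central pair of smaller width. If $h^+<h$, the same computation with codimensions shows that $(B,VB)$ is one. Therefore
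$$h^-=h^+=h. \tag{9}$$

Now choose a central pair of width $h$ with $\dim A$ least. Then $(A^-,A)$ is not central, so $\dim A\le\binom h2+h$. Put $A_0=A$ and $A_i=V^{i-1}B$ for $i\ge1$. As $A_\rho\supset V^\rho A=F$, there is a first $k\le\rho$ with $\operatorname{codim}A_k\le\binom h2$. If $(A_{i-1},A_i)$ has width $h$ and $i<k$, it is central, so the next pair has width $h$ by (9). Thus $\dim A_k=\dim A+kh$, and
$$t\le\binom h2+h+kh+\binom h2\le h(h+\rho).\qquad\square$$

&nbsp;

*Proof of Lemma 4.* Choose coordinates with $p=(x_0:x_1)$, and put
$$F=\mathbf C(Y),\qquad K=\mathbf C(x_1/x_0),\qquad V=K+K\frac{x_2}{x_0}+K\frac{x_3}{x_0}.$$
Then $[F:K]=t$, and $V$ generates the $K$-algebra $F$. Let $a$ and $b$ be the splitting types of $\mathcal O_Y$ and $L$. Let $W_i\subset F$ be the $K$-span of $x_0^{-i}H^0(L(i))$. It is the generic fibre of $\bigoplus_{b_j\le i}\mathcal O(-b_j)$, and
$$\dim W_i=\#\{j:b_j\le i\},\qquad VW_i\subset W_{i+1}. \tag{10}$$

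(a) If $b_{j+1}\ge b_j+2$, then $W_{b_j}=W_{b_j+1}$ is a proper nonzero subspace stable under $V$, which is impossible. So $0\le b_j-b_i\le j-i$ for $i<j$, and
$$Q(b)\le\frac1t\sum_{i<j}(j-i)^2=\frac{t^3-t}{12}. \tag{11}$$
Note that (11) holds for any real sequence of length $t$ with steps in $[0,1]$, with equality exactly when all steps are $1$.

Suppose from now on that $Y$ is a complete intersection of type $(u,v)$; a plane curve has type $(1,t)$. All sections of $\mathcal O_Y(i)$ then come from forms, and the Hilbert series of $Y$ is $(1-q^u)(1-q^v)/(1-q)^4$. So $a$ lists the values of $\alpha+\beta$ on the rectangle
$$R=\{(\alpha,\beta)\in\mathbf Z^2:\ 0\le\alpha<u,\ 0\le\beta<v\}.$$
For the sheaf $\mathcal O_Y$ one has $W_i=V^i$, so (10) gives $V^{u+v-2}=F$.

If $b_j=a_j+c$ for all $j$, then $\Gamma$ has length $ct$ and $L(c)$ has a nonzero section. This section is a form of degree $c$, and it cuts exactly $\Gamma$ on $Y$. It therefore suffices to prove the inequalities in (b) and (c) when $b$ is not a translate of $a$.

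(b) Here $a=(0,1,\dots,t-1)$, so $b_k=b_{k+1}$ for some $k$. Each of the $k(t-k)\ge t/2$ pairs $i\le k<j$ satisfies $(b_j-b_i)^2\le(j-i)^2-1$. Hence $Q(b)\le Q(a)-\frac12$.

(c) Number the cells of $R$ from $1$ to $t$ by increasing $\alpha+\beta$, and along each diagonal by decreasing $\alpha$. The central symmetry of $R$ reverses this order. Write $b_j$ in the $j$-th cell. We claim that *the entry increases by $0$ or $1$ on passing from $(\alpha,\beta)$ to $(\alpha+1,\beta)$ or to $(\alpha,\beta+1)$.*

Let $j<j'$ be the numbers of the two cells, and put $m=j'-j-1$. Each of the $m$ cells between them lies either on the diagonal of $(\alpha,\beta)$ with first coordinate $<\alpha$, or on the next diagonal with first coordinate $>\alpha$. Their first coordinates are thus distinct and different from $\alpha$, so
$$m\le\min\{u-1,\ \alpha+\beta+1\}.$$
Consequently $R$ has $\binom m2$ cells with coordinate sum $\le m-2$, and all of them precede $(\alpha,\beta)$. So $j>\binom m2$, and by symmetry $t+1-j'>\binom m2$.

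Suppose that $b_{j'}\ge b_j+2$, and put $A=W_{b_j}$ and $B=W_{b_j+1}$. By (10), $\dim A\ge j$ and $\dim B\le j'-1$. So Lemma 5 applies with $h\le m\le u-1$ and $\rho=u+v-2$. It gives $uv\le(u-1)(2u+v-3)$, that is, $v\le(u-1)(2u-3)$. This contradicts $v\ge2u^2$ and proves the claim.

Let $b^{(\alpha)}$ be the sequence of the $v$ entries with first coordinate $\alpha$, and let $\mu_\alpha$ be its mean. By the claim, each $b^{(\alpha)}$ and the sequence $\mu=(\mu_\alpha)$ have steps in $[0,1]$. The decomposition of the variance and (11) give
$$Q(b)=\sum_\alpha Q(b^{(\alpha)})+v\,Q(\mu)\le u\,\frac{v^3-v}{12}+v\,\frac{u^3-u}{12}.$$
Equality holds exactly when all steps are $1$, that is, when the entries are $\alpha+\beta$ plus a constant. In particular the right side is $Q(a)$, and the inequality is strict when $b$ is not a translate of $a$. $\square$

&nbsp;

**Remark.** (i) Two explicit ranges are given in [DF]. The first is
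$$u\ge2,\qquad t>408(u+1)^3,\qquad s>\tfrac23t^4,\qquad d>\tfrac23s^4,$$
and it is contained in (1). The second concerns $u=1$, which is understood there to mean $C\subset\mathbf P^4$. It reads
$$t\ge2,\qquad s>t^2-t,\qquad d>\max\{\tfrac23s^4,\ 12(s+1)^2\}.$$
In this range Lemmas 1 and 2 still give the surface $S$ and inequality (5), and $S\subset\mathbf P^4$ because $d>s$. Since $S'$ is now a space curve, two classical theorems replace the middle of the proof.

By Roth's theorem ([R]; see also [MR]), if the general hyperplane section of an integral surface of degree $s$ in $\mathbf P^4$ lies on a surface of degree $\tau$ with $\tau^2<s$, then the surface lies on a hypersurface of degree $\tau$. So $S'$ lies on no surface of degree $<t$. By Halphen's theorem [GP], such a curve of degree $s>t^2-t$ satisfies $2p_a-2\le s(\frac st+t-4)$, with equality only if it is a complete intersection of type $(t,\frac st)$. By (5) equality holds, and the last paragraph of the proof of Theorem B applies unchanged.

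(ii) Lemma 1 plays the role of the flag theorem of [CCD2]. The inequality of Lemma 2 appears, for $d\gg s$, in [D] and [DF]. Lemma 3 is a version of the Lemma of [D], and the use of the numbers $\kappa_i$ together with [GLP] is already found there.

Parts (a) and (b) of Lemma 4 are a form of the connectedness of the numerical character [GP]. Constraints on splitting types coming from multiplication are studied in [LV] and [VV]. The choice of a minimal pair in Lemma 5 is in the spirit of Hamidoune's isoperimetric method, adapted to field extensions in [BSZ]. The numbering of $R$ is the simplicial order of [BL], and the final variance estimate is a special case of the theorem of [BH]. We have not found Lemma 5, or this route to Lemma 4(c), in the literature.
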